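\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[Non SCH With Dependent Choice]{Violating the Singular Cardinals Hypothesis With Dependent Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a model of $\ZFC+\GCH$, preserving cofinalities, to a model of $\ZF+\DC$ in which the surjective size of $\Pow(\kappa)$ is prescribed at all infinite cardinals $\kappa$ simultaneously. The values are subject only to necessary restrictions, and no large cardinals are used. From a supercompactness assumption we then obtain models of $\ZF+\DC_{\aleph_\omega}$ in which $\GCH$ holds below $\aleph_\omega$ and $[\aleph_\omega]^\omega$ maps onto an arbitrarily high cardinal. So the surjective form of \textsc{Shelah}'s bound $\aleph_{\omega_4}$ does not follow from $\DC_{\aleph_\omega}$.
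\end{abstract}

\maketitle

In \cite{GK}, \textsc{Moti Gitik} and \textsc{Peter Koepke} showed without large cardinals that $\ZF$ is consistent with $\GCH$ below $\aleph_\omega$ together with a surjection from $\Pow(\aleph_\omega)$ onto any prescribed cardinal. Here and below, ``$\GCH$ below $\kappa$'' means that there is a bijection $\Pow(\rho)\leftrightarrow\rho^+$ for each infinite cardinal $\rho<\kappa$.

Let $\theta(\kappa)$ be the least nonzero ordinal onto which $\Pow(\kappa)$ cannot be mapped. \textsc{Anne Fernengel} and \textsc{Koepke} \cite{FK1} proved that in $\ZF$ the function $\theta$ can be any monotone cardinal-valued function with $\theta(\kappa)\geqslant\kappa^{++}$. Their construction depends on finite supports and does not give the axiom of dependent choices $\DC$. In \cite{FK2} they obtained $\DC$ by a different forcing, which prescribes $\theta$ on a \emph{set} of \emph{uncountable} cardinals. Our first theorem removes both restrictions, and it allows longer dependent choices.

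\begin{theorem}\label{easton}
Let $V$ be a countable transitive model of $\ZFC+\GCH$. In $V$, let $\sigma$ be an infinite regular cardinal, let $\mu\in\{\sigma,\sigma^+\}$, and let $F$ be a definable function from the cardinals $\geqslant\sigma$ to cardinals such that
\begin{enumerate}[a)]
\item $\kappa^{++}\leqslant F(\kappa)\leqslant F(\kappa')$ whenever $\kappa\leqslant\kappa'$;
\item $\cof(F(\kappa))\geqslant\mu$;
\item if $F(\kappa)=\alpha^+$ for a cardinal $\alpha$, then $\cof(\alpha)\geqslant\mu$.
\end{enumerate}
Then there is a model $N\supseteq V$ of $\ZF+\DC_{<\mu}$, with the same cardinals, cofinalities and ${<}\sigma$-sequences of ordinals as $V$, such that
\[\theta^N(\kappa)=F(\kappa)\quad\text{for all cardinals }\kappa\geqslant\sigma.\]
If $\kappa_*$ is a cardinal of cofinality $\geqslant\mu$ and $F(\kappa)=\kappa^{++}$ for $\sigma\leqslant\kappa<\kappa_*$, then $N$ can also be made to satisfy $\GCH$ below $\kappa_*$.
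\end{theorem}

Conditions a)--c) are necessary, see Section \ref{remarks}. So the case $\sigma=\aleph_0$, $\mu=\aleph_1$ determines exactly which functions of $V$ can be realized as $\theta$ in a cardinal preserving extension with $\DC$. The case $\sigma=\mu=\aleph_1$ is the class version of \cite{FK2}, including the axiom $\mathrm{AX}_4$ of \cite{AX4} that every $[\lambda]^\omega$ is wellorderable. The case $\sigma=\mu=\aleph_0$ contains the main theorems of \cite{GK} and \cite{FK1}.

Theorem \ref{easton} does not say whether $\DC$ can be added to the very theory of \cite{GK}, since it excludes $\kappa_*=\aleph_\omega$ when $\mu>\aleph_0$. By a result of \textsc{Arthur Apter} and \textsc{Koepke} \cite{AK}, that would require large cardinals. We show that large cardinals also suffice.

\begin{theorem}\label{pcf}
Let $V$ be a model of $\ZFC+\GCH$ with a cardinal $\kappa_0$ which is $\kappa_0^{+\omega}$-supercompact. There is a cardinal $\chi$ such that, for every infinite cardinal $\lambda$, some generic extension of $V$ has an inner model $N$ of the theory $\ZF+\DC_{\aleph_\omega}+$ ``$\GCH$ holds below $\aleph_\omega$'' $+$ ``there is a surjection from $[\aleph_\omega]^\omega$ onto $\lambda$'' in which all $V$-cardinals $\geqslant\chi$ are cardinals.
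\end{theorem}

Note that $\chi$ does not depend on $\lambda$. So $\theta(\aleph_\omega)$ can exceed $\aleph_\alpha^N$ for any given $\alpha$. In particular the bound $\aleph_{\omega_4}$ of \textsc{Saharon Shelah} \cite{Sh} can fail surjectively under $\DC_{\aleph_\omega}$.

Sections 1--4 prove Theorem \ref{easton}. Trees whose nodes carry \textsc{Cohen} sets come from \cite{FK1}, and the passage to equivalence classes of generic sets comes from \cite{GK}. Our tree lies in the ground model, and a generic labelling of its nodes provides the surjections. Sections 5--8 prove Theorem \ref{pcf}. They use iterated ultrapowers in the manner of \textsc{Bukovsk\'y} \cite{Bu} and \textsc{Dehornoy} \cite{De} (see \cite{Ha} for extenders), and an equivalence by types of growing depth which is adapted from \textsc{Gitik}'s short extender forcing \cite{Gi}.

By $\DC_\eta$ we mean: if $\Gamma$ assigns a nonempty subset of $X$ to each element of $X^{<\eta}$, then there is $f:\eta\to X$ with $f(\xi)\in\Gamma(f\res\xi)$ for all $\xi<\eta$.

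\section{The forcing}

Work in $V$ under the hypotheses of Theorem \ref{easton}. If no $\kappa_*$ is given, put $\kappa_*=\sigma$. A set is \emph{small} if it has size $<\mu$. Let $I$ consist of $\sigma$ and the successor cardinals above $\sigma$. For a cardinal $\kappa\geqslant\sigma$ the \emph{nodes of level} $\kappa$ are the elements of
\[T_\kappa=\{x\mid x:I\cap(\kappa+1)\to\mu\}.\]
They form a class tree $T$ under inclusion. Write $x|\kappa=x\res(\kappa+1)$. By $\GCH$, $|T_{\leqslant\kappa}|\leqslant\kappa^+$, and $|T_\nu|\leqslant\nu$ for $\nu\in I\setminus\{\sigma\}$. For small $a\subseteq T$ let
\[[a]=\{x\in T\mid\forall\nu\in\dom(x)\ \exists y\in a:\ x|\nu\subseteq y\}.\]
This subtree is closed under limits and has a small intersection with each $T_\nu$, $\nu\in I$. Moreover $[a\cup b]=[a]\cup[b]$.

\begin{definition}
A \emph{labelling} is a function $\ell$ whose domain is $[a]$ for some small $a$, such that $\ell(x)<F(\lev(x))$ for all $x\in[a]$, and $\{x\mid\ell(x)\neq0\}$ is a small set of nodes of levels $\geqslant\kappa_*$. Let $\Lambda$ be the class of labellings.

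A \emph{coordinate of level} $\nu\in I$ is a pair $(x,\xi)\in T_\nu\times\nu$. Let $Q$ be the class of functions $c$ from a set of coordinates to $2$ which have, for each regular $\rho\geqslant\sigma$, fewer than $\rho$ coordinates of level $\leqslant\rho$ in their domain.

Order $\Lambda$ and $Q$ by reverse inclusion, and set $P=\Lambda\times Q$.
\end{definition}

If two labellings agree on their common domain, their union is a labelling. Any labelling can be extended by zeros so that its domain includes a given $[a]$. The forcing $\Lambda$ is ${<}\mu$-closed: given a small chain with domains $[a_i]$, extend its union by zeros to $[\bigcup_i a_i]$.

For a set $t\subseteq T$ let $Q(t)$ consist of the conditions in $Q$ which only use nodes from $t$. This is an \textsc{Easton} product which adds at most $\nu^+$ \textsc{Cohen} subsets to each $\nu$. We use the following standard facts, see \cite[Chapter 15]{Je}.
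\begin{itemize}
\item[(E1)] $Q(t)$ is ${<}\sigma$-closed and preserves cofinalities and $\GCH$.
\item[(E2)] For regular $\rho\geqslant\sigma$, the part of $Q(t)$ on levels $\leqslant\rho$ has the $\rho^+$-chain condition and the rest is ${\leqslant}\rho$-closed. In any product with these two properties, all new $\rho$-sequences of ground model sets are added by the first factor.
\item[(E3)] For each cardinal $\kappa\geqslant\sigma$, all subsets of $\kappa$ added by $Q(t)$ are added by $Q(t\cap T_{\leqslant\kappa})$.
\end{itemize}
For singular $\kappa$, (E3) follows by applying (E2) first to the bounded pieces of the set and then to a $\cof(\kappa)$-sequence of names for such pieces.

For a cardinal $\delta\geqslant\sigma$ let $P_\delta=\Lambda_\delta\times Q_\delta$ be the set of conditions which only use nodes from $T_{\leqslant\delta}$. If $q\in P_\delta$ extends the restriction of $p$ to $T_{\leqslant\delta}$, then the componentwise union of $p$ and $q$ is a condition. So $P$ is the increasing union of the complete subforcings $P_\delta$.

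Let $G\subseteq P$ be a filter meeting all definable dense classes of $V$. It yields a function $g:T\to\Ord$, the union of its labellings, and a filter $H\subseteq Q$. Put $H(t)=H\cap Q(t)$. By density, $g\res[a]$ is a labelling in $V$ for each small $a\in V$.

\section{The symmetric model}

A \emph{symmetry} $\pi$ consists of a level preserving automorphism $\pi_T$ of $T$, permutations $\pi_\kappa$ of $F(\kappa)$ fixing $0$, and a set $e$ of coordinates. We require that it has some \emph{height} $\delta$. This means that $\pi_\kappa=\mathrm{id}$ for $\kappa>\delta$, that $e$ uses only levels $\leqslant\delta$, and that $\pi_T(x)(\nu)=x(\nu)$ for $\nu>\delta$. So symmetries are coded by sets. They form a group which acts on $P$ by
\[(\pi\ell)(\pi_Tx)=\pi_{\lev(x)}(\ell(x)),\qquad
(\pi c)(\pi_Tx,\xi)=\begin{cases}1-c(x,\xi),&\text{if }(x,\xi)\in e;\\ c(x,\xi),&\text{else.}\end{cases}\]

\begin{definition}
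A \emph{support} is a triple $E=(a,h,L)$ such that $a\subseteq T$ is small, $h$ is $0$ or a cardinal in $[\sigma,\kappa_*)$, and $L$ assigns to each $\kappa$ in a small set of cardinals $\geqslant\sigma$ a set $L(\kappa)\subseteq F(\kappa)$ of size $<F(\kappa)$. Put $L(\kappa)=\emptyset$ for other $\kappa$, and
\[t_E=[a]\cup T_{\leqslant h}.\]
The group $\fix(E)$ consists of the symmetries such that $\pi_T$ fixes $t_E$ pointwise, $e$ uses no node of $t_E$, and each $\pi_\kappa$ fixes $L(\kappa)$ pointwise.
\end{definition}

Conjugates of groups $\fix(E)$ are again of this form. By b) and the choice of $\kappa_*$, the componentwise union of a small family of supports is a support. A name is \emph{supported} by $E$ if it is fixed by $\fix(E)$. Let $\HS$ be the class of names which hereditarily have supports, and let
\[N=\{\dot x^G\mid\dot x\in\HS\},\qquad N_\delta=\{\dot x^G\mid\dot x\in\HS\text{ is a $P_\delta$-name}\}.\]
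A symmetry acts on $P_\delta$ like its truncation to height $\delta$. Hence a support of a $P_\delta$-name can be cut down to the levels $\leqslant\delta$, and $N_\delta$ is an ordinary symmetric extension by $P_\delta$. So $N$ is an increasing union of transitive models of $\ZF$.

We write $\Vdash$ for the forcing relation with quantifiers ranging over $\HS$. Atomic formulas are evaluated in a sufficiently large $P_\delta$. Definability, the truth lemma for $N$ and the symmetry lemma follow by the usual induction on formulas, as in \cite[Section 1]{FK1}. We do not need any axioms to hold in $V[G]$.

\section{Approximating $N$}

\begin{lemma}\label{restrict}
Let $\varphi$ be a statement true in $N$ whose parameters have names in $\HS$ supported by $E=(a,h,L)$. Then $(g\res[a],c)\Vdash\varphi$ for some $c\in H(t_E)$.
\end{lemma}

\begin{proof}
Put $t=t_E$. Take $p=(\ell,d)\in G$ forcing $\varphi$ with $[a]\subseteq\dom(\ell)$, and let $c$ be the part of $d$ on $t$. Consider any $p'=(\ell',d')\leqslant(\ell\res[a],c)$. It suffices to find $\pi\in\fix(E)$ such that $\pi p$ is compatible with $p'$.

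For $\nu\in I$ call $x,y\in T_\nu$ \emph{siblings} if $x\res\nu=y\res\nu$. A class of siblings has size $\mu$. It is either contained in $t$ or has a small intersection with $t\cup\dom(\ell)\cup\dom(\ell')$. Choose a permutation of each class which fixes its members in $t$ and moves its members in $\dom(\ell)\setminus t$ out of $\dom(\ell')$. Take the identity if there is nothing to move.

A node $x$ is in $t$ iff $x|\nu\in t$ for all $\nu\in\dom(x)$. Let $\pi_T$ fix $t$. For $x\notin t$ take the least $\nu\in\dom(x)$ with $x|\nu\notin t$, and obtain $\pi_T(x)$ by applying the chosen permutation to $x|\nu$ and keeping all later values of $x$. This defines an automorphism of $T$ of bounded height, and
\[\pi_T[\dom(\ell)]\cap\dom(\ell')\subseteq t.\]
Let all $\pi_\kappa$ be the identity. The labellings $\ell$ and $\ell'$ agree on $[a]$ and vanish on $T_{\leqslant h}$ where defined. So $\pi\ell$ and $\ell'$ are compatible. Finally let $e$ be the set of $(x,\xi)$ such that $d(x,\xi)$ and $d'(\pi_Tx,\xi)$ are defined and different. No such $x$ is in $t$, since $d'\supseteq c$. Thus $\pi\in\fix(E)$, and $\pi d$ is compatible with $d'$.
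\end{proof}

\begin{lemma}\label{approx}
$V[H(t_E)]\subseteq N$ for each support $E$, and every set of ordinals in $N$ lies in one of these models. Hence $N$ has the same cardinals, cofinalities and ${<}\sigma$-sequences of ordinals as $V$, and satisfies $\GCH$ below $\kappa_*$.
\end{lemma}

\begin{proof}
Every $Q(t_E)$-name is hereditarily supported by $E$. If $E=(a,h,L)$ supports a name $\dot X\in\HS$ for a set of ordinals, then by Lemma \ref{restrict}
\[\dot X^G=\{\xi\mid\exists c\in H(t_E):(g\res[a],c)\Vdash\check\xi\in\dot X\}\in V[H(t_E)].\]
Now (E1) gives the preservation statements and $\GCH$ below $\sigma$. Let $\sigma\leqslant\kappa<\kappa_*$. By (E3) all subsets of $\kappa$ in $N$ lie in $V[H(T_{\leqslant\kappa})]$. This model satisfies $\GCH$, and it is contained in $N$ because $(\emptyset,\kappa,\emptyset)$ is a support.
\end{proof}

Call $E=(a,h,L)$ \emph{full} if $g(x)\in L(\lev(x))\cup\{0\}$ for all $x\in[a]$. Then $\fix(E)$ fixes the labelling $g\res[a]$. Every support can be made full by enlarging $L$.

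\begin{lemma}\label{bound}
To each $\dot Y\in\HS$ one can assign, definably in $V$, a cardinal $\rho(\dot Y)$ such that every subset of $\dot Y^G$ which is definable over $N$ with parameters belongs to $N_{\rho(\dot Y)}$. Every function from $\dot Y^G$ to the ordinals which is definable over $N$ with parameters is bounded.
\end{lemma}

\begin{proof}
Let $\delta$ be least such that $\dot Y$ is a $P_\delta$-name, and let
\[\rho=\rho(\dot Y)=(\delta+|P_\delta|+|\dom(\dot Y)|)^+.\]
Then $|Q_\rho|=\rho$. Let $E=(a,h,L)$ be a full support for $\dot Y$ and for names of the parameters. Put $\ell_0=g\res[a]$ and $Q^+=Q(t_E\setminus T_{\leqslant\rho})$, and let $K$ be the set of $\ell\in\Lambda_\delta$ which are compatible with $\ell_0$. Each $\dot y\in\dom(\dot Y)$ has a support on levels $\leqslant\delta$. So Lemma \ref{restrict} gives

(1) Every true statement about such a $\dot y$, the parameters and some ordinals is forced by a condition $(\ell\cup\ell_0,c\cup d)\in G$ with $\ell\in K$, $c\in Q_\rho$ and $d\in Q^+$.

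The conditions of this form make up a set in $V$, and each forces at most one value of a definable function at $\dot y$. This proves the second assertion.

For the first, let $\psi(v)$ define the subset and include the clause $v\in\dot Y$. Since $Q^+$ is ${\leqslant}\rho$-closed, there is $d^*\in H\cap Q^+$ such that for every $(\dot y,\ell,c)\in\dom(\dot Y)\times K\times Q_\rho$: if $(\ell\cup\ell_0,c\cup d)\Vdash\psi(\dot y)$ for some $d\leqslant d^*$ in $Q^+$, then this holds for $d=d^*$. Set
\[\dot X=\{(\dot y,(\ell,c))\in\dom(\dot Y)\times(K\times Q_\rho)\mid(\ell\cup\ell_0,c\cup d^*)\Vdash\psi(\dot y)\}.\]
This $P_\rho$-name is supported by $E$, since $\fix(E)$ fixes $\ell_0$, $d^*$, $\dot Y$ and the parameters. By (1), $\dot X^G$ is the set defined by $\psi$.
\end{proof}

\begin{lemma}\label{zf}
$N$ is a model of $\ZF+\DC_{<\mu}$.
\end{lemma}

\begin{proof}
Extensionality, Foundation, Pairing, Union and Infinity are inherited from the $N_\delta$. Separation holds by Lemma \ref{bound}. In $V$ define a continuous sequence of cardinals $\delta_\alpha$ with $\delta_0=\sigma$. Let $\delta_{\alpha+1}\geqslant\delta_\alpha$ be least such that $\delta_{\alpha+1}\geqslant\rho(\dot Y)$ for some $\dot Y\in\HS$ which is forced to denote $(V_\alpha)^{N_{\delta_\alpha}}$. By induction and Lemma \ref{bound}, all elements of $N$ of rank $<\alpha$ lie in $N_{\delta_\alpha}$. So they form a set in $N$. Power Set follows. So does Replacement, since the ranks of the values of a definable function on a set are bounded.

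For $\DC_{<\mu}$ we use the usual closure argument, cf.\ \cite{Ka}.

(1) $N_\delta$ is closed under ${<}\mu$-sequences in $V[G\cap P_\delta]$.

\emph{Proof}. Given such a sequence, choose in $V[G\cap P_\delta]$ a sequence $s$ of $P_\delta$-names in $\HS$ for its terms. If $\mu=\sigma$, then $s\in V$ by closure. If $\mu=\sigma^+$, then $s\in V[H(T_\sigma)]$ by (E2). By the chain condition, $s\in V[H(a)]$ for a small $a\subseteq T_\sigma$ in $V$. In both cases $s\in N_\delta$, and $\ran(s)$ is covered by a small set $Z\in V$ of $P_\delta$-names in $\HS$. The members of $Z$ have a common support, so the evaluation map on $Z$ is in $N_\delta$. Compose it with $s$. \emph{qed}(1)

An instance $(X,\Gamma)\in N$ of $\DC_\eta$, $\eta<\mu$, lies in some $N_\delta$. Build a solution in $V[G\cap P_\delta]$ using a wellorder of $X$. By (1), its initial segments and the solution itself are in $N_\delta$.
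\end{proof}

\section{Computing $\theta$}

\begin{lemma}\label{lower}
$\theta^N(\kappa)\geqslant F(\kappa)$ for every cardinal $\kappa\geqslant\sigma$.
\end{lemma}

\begin{proof}
$\ZF$ proves $\theta(\kappa)\geqslant\kappa^{++}$, so assume $\kappa\geqslant\kappa_*$. The set $J=\{(\nu,\xi)\mid\nu\in I,\ \xi<\nu\leqslant\kappa\}$ has size $\kappa$. For $x\in T_\kappa$ define $A_x:J\to2$ and its class $\tilde A_x$ by
\[A_x(\nu,\xi)=(\textstyle\bigcup H)(x|\nu,\xi),\qquad\tilde A_x=\{A_x\oplus v\mid v\in(2^J)^V\},\]
where $\oplus$ is pointwise addition modulo $2$. If $x\neq y$ then $A_x\oplus A_y\notin V$ by genericity. So the classes $\tilde A_x$ are pairwise disjoint. The canonical name $\dot A_{x,v}$ for $A_x\oplus v$ is supported by $(\{x\},0,\emptyset)$, and a symmetry $\pi$ maps it to some $\dot A_{\pi_Tx,v'}$.

Let $0<\lambda<F(\kappa)$. The function
\[f=\{(A,g(x))\mid x\in T_\kappa,\ A\in\tilde A_x,\ g(x)<\lambda\}\]
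has the name which attaches to the pair of $\dot A_{x,v}$ and $\check\imath$, for $i<\lambda$, all conditions $(\ell,\emptyset)\in P_\kappa$ with $\ell(x)=i$. This name is fixed whenever $\pi_\kappa$ fixes $\lambda$ pointwise. So $f\in N$. Every labelling omits some node of $T_\kappa$ and can be extended to give that node any label. Hence $f$ maps a subset of $2^J$ onto $\lambda$.
\end{proof}

\begin{lemma}\label{upper}
$\theta^N(\kappa)\leqslant F(\kappa)$ for every cardinal $\kappa\geqslant\sigma$.
\end{lemma}

\begin{proof}
Let $f:\Pow(\kappa)\to\Ord$ be a function in $N$, and let $E=(a,h,L)$ be a full support of a name $\dot f\in\HS$ for $f$. For each cardinal $\rho\in[\sigma,\kappa]$ let $L'(\rho)\subseteq F(\rho)$ consist of $L(\rho)\cup\{0\}$ and $\mu$ further ordinals. In $V$, let $K$ be the set of labellings $\ell\supseteq g\res[a]$ with a domain $[a\cup b]$, where $b\subseteq T_{\leqslant\kappa}$ is small, such that $\ell(x)\in L'(\lev(x))$ for all $x\in[b]$. By a) and b),
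\[\lambda=\kappa^++\sum_{\sigma\leqslant\rho\leqslant\kappa}|L'(\rho)|<F(\kappa).\]
A member of $K$ is determined by $b$ and its small nonzero part. So $|K|\leqslant\lambda^{<\mu}<F(\kappa)$ by c) and $\GCH$.

Take $\delta\geqslant\kappa$ with $t_E\subseteq T_{\leqslant\delta}$, and let $W=V[H\cap Q_\delta]$. In $W$ define a partial function $f'$ on $\Pow(\kappa)^W\times K$. Put $f'(X,\ell)=\beta$ if there are a $Q_\kappa$-name $\dot X\in\HS$ with value $X$ and a condition $c\in H\cap Q_\delta$ such that
\[(\ell,c)\Vdash\text{``$\dot f$ is a function and $\dot f(\dot X)=\check\beta$''}.\]
The value is unique, because any two such names are forced to be equal by an element of $H\cap Q_\delta$.

(1) $\ran(f)\subseteq\ran(f')$.

\emph{Proof}. Let $f(X)=\beta$. By Lemma \ref{approx} and (E3), $X$ has a $Q(t_{E'})$-name $\dot X$ for some support $E'=(b,h',\emptyset)$ on levels $\leqslant\kappa$. By Lemma \ref{restrict} the displayed statement is forced by $(g\res[a\cup b],c)$ for some $c\in H\cap Q_\delta$. This condition has a small set of nonzero labels. So a symmetry in $\fix(E)$ which only permutes labels moves $g\res[a\cup b]$ into $K$. It fixes $c$, $\dot X$ and $\dot f$. \emph{qed}(1)

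In $W$ the domain of $f'$ has size at most $\kappa^+\cdot|K|<F(\kappa)$, and $F(\kappa)$ is a cardinal. So $f$ is not onto $F(\kappa)$.
\end{proof}

Lemmas \ref{approx}, \ref{zf}, \ref{lower} and \ref{upper} prove Theorem \ref{easton}.

\section{The iteration}

We turn to Theorem \ref{pcf} and start afresh with the notation. The surjection will again be a generic labelling. This time it is added to a choiceless inner model $C$, and an indiscernibility property of $C$ takes the place of the symmetries.

Let the embedding $j^*$ witness that $\kappa_0$ is $\kappa_0^{+\omega}$-supercompact. Put $A_0=V_{\kappa_0}$ and $B=j^*(A_0)$. The set $B$ is closed under $\kappa_0^{+\omega}$-sequences. Let $j:V\to M_1$ be the derived extender ultrapower, where $M_1$ is the transitive collapse of
\[\{j^*(f)(a)\mid\dom(f)=A_0,\ a\in B\}.\]
Then $j(A_0)=B$, and $M_1$ is closed under $\kappa_0$-sequences. Iterate $j$ to obtain wellfounded models and embeddings $j_{mn}:M_m\to M_n$ for $m\leqslant n\leqslant\omega$, with $M_0=V$. Set
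\[M=M_\omega,\quad\kappa_n=j_{0n}(\kappa_0),\quad A_n=j_{0n}(A_0),\quad\kappa=\sup_{n<\omega}\kappa_n,\quad A=\bigcup_{n<\omega}A_n.\]
The iteration has the following standard properties, for finite $m,n$.
\begin{itemize}
\item[(I1)] $j_{n\omega}$ has critical point $\kappa_n$, $A_n=V_{\kappa_n}^M=A\cap\ran(j_{n\omega})$, $A_{n+1}=j_{0n}(B)$, and $A=j_{0\omega}(A_0)$. Each element of $M$ is in $\ran(j_{n\omega})$ for all large $n$.
\item[(I2)] For $m>n$, $M_m$ and $A_m$ are closed under $\kappa_n$-sequences which lie in $M_n$.
\item[(I3)] Each element of $A_{n+1}$ is $j_{0n}(f)(a)$ for some $f:A_0\to B$ and $a\in A_n$. Any such $f$ belongs to $B$.
\end{itemize}
Define
\[\Omega=\{y\in A^\omega\mid y(n)\in A_{n+1}\text{ for all large }n\},\qquad R=A\cup\Omega,\qquad C=L(R).\]
The set $R$ is transitive. Any $x\in A^\omega$ is coded by the sequence $n\mapsto(x\res n)\cap A_{n+1}$ in $\prod_nA_{n+1}$. Hence $A^\omega\subseteq C$, and every element of $C$ is definable in $C$ from $R$, an ordinal and one element of $\prod_nA_{n+1}$.

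\begin{lemma}\label{dc}
$C$ has the same bounded subsets of $\kappa$ as $M$, and $C\models\DC_\kappa$.
\end{lemma}

\begin{proof}
By (I2), $R\in M_n$ and so $C$ is an inner model of $M_n$ for each $n<\omega$. Since $A\subseteq C$, the first assertion follows.

Every function $f:\kappa_n\times\omega\to A$ in $M_n$ belongs to $C$. Indeed by (I2) the part of $f$ with values in $A_m$ is an element of $A$, and $C$ contains the $\omega$-sequence of these parts. So $C$ contains all sequences from $\Omega$ of length $\leqslant\kappa_n$ which lie in $M_n$.

Let $\Phi:\Ord\times\Omega\to C$ be a surjection definable in $C$, and let $(X,\Gamma)\in C$ be an instance of $\DC_{\kappa_n}$. Using a wellorder of $\Omega$ in $M_n$, choose recursively $y_\xi$ such that $\Phi(\alpha,y_\xi)\in\Gamma(f\res\xi)$ for some $\alpha$, and let $f(\xi)=\Phi(\alpha,y_\xi)$ for the least such $\alpha$. For $\xi\leqslant\kappa_n$, the function $f\res\xi$ is recovered in $C$ from $(y_\zeta\mid\zeta<\xi)$. So the recursion goes through and $f\in C$. Finally $\DC_\kappa$ follows by applying $\DC$ to partial solutions of lengths $\kappa_n$.
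\end{proof}

\begin{lemma}\label{code}
For each $y\in\prod_nA_{n+1}$ there are $w\in\prod_nA_{n+1}$ and $(g_n\mid n<\omega)\in B^\omega$ such that $w(0)=g_0$, $w(n)=j_{0n}(g_n)(w(n-1))$ for $n>0$, and $y(n)=w(n)(0)$ for all $n$.

Hence every element of $C$ is definable in $C$ from $R$, an ordinal and a sequence of the form $(j_{0n}(g_n)\mid n<\omega)$ with $g_n\in B$.
\end{lemma}

\begin{proof}
Put $y^0=y$. Given $y^i\in\prod_nA_{n+1}$, use (I3) to choose, for $n>0$, functions $f^i_n$ and points $y^{i+1}(n-1)\in A_n$ with
\[y^i(n)=j_{0n}(f^i_n)(y^{i+1}(n-1)).\]
Let $w(n)=(y^i(n)\mid i<\omega)$ and $g_0=w(0)$. For $n>0$ let $g_n:A_0\to B$ send each $\omega$-sequence $a$ to $(f^i_n(a(i+1))\mid i<\omega)$, and everything else to the zero sequence.
\end{proof}

\section{Indiscernible sequences}

We use natural numbers as variables, and $u,u'$ denote finite sets of variables. Work in $V$. For $z\in B^u$ define an ultrafilter and a sequence of \emph{types}:
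\begin{align*}
\tp_0(z)&=U_z=\{Y\subseteq A_0^u\mid z\in j(Y)\},\\
\tp_{k+1}(z)&=\bigl(\tp_k(z),\{\tp_k(z')\mid z\subseteq z'\in B^{u'}\text{ for some }u'\}\bigr).
\end{align*}
By $\GCH$ the function $\tp_k$ has at most $\kappa_0^{+k+2}$ values.

A \emph{$u$-stem} is a finite sequence from $A_0^u$. A \emph{$u$-scheme} is a function $b$ from $u$-stems to $B^u$. For $u\subseteq u'$ and a $u'$-stem $s$, let $s^u$ be its termwise restriction to $u$. A $u'$-scheme $e$ \emph{extends} $b$ if $e(s)\res u=b(s^u)$ for all $s$. For $u$-schemes $b,b'$ define
\[b\equiv b'\quad\text{iff}\quad\forall k\ \exists n\ \forall s\ \bigl(|s|\geqslant n\rightarrow\tp_k(b(s))=\tp_k(b'(s))\bigr).\]

\begin{lemma}\label{forth}
If $b\equiv b'$ and $e$ extends $b$, then some $e'\equiv e$ extends $b'$.
\end{lemma}

\begin{proof}
Choose $k_n\to\infty$ such that for all large $n$ the values of $b$ and $b'$ at each stem of length $n$ have the same $(k_n+1)$-type. For these $n$ and $|s|=n$, choose $e'(s)\supseteq b'(s^u)$ with the $k_n$-type of $e(s)$. At shorter stems extend $b'(s^u)$ arbitrarily.
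\end{proof}

\emph{Formulas} are generated from atomic formulas ``$v(m)=a$'', where $v$ is a variable, $m<\omega$ and $a\in A_0$, by negation, $\exists v$, and disjunctions of arbitrary sets. A formula must have finitely many free variables. All these notions are carried to $M$ by $j_{0\omega}$, and we then speak of $M$-formulas and $M$-schemes. They refer to $A$ instead of $A_0$. We interpret $M$-formulas in $V$, with variables ranging over $\Omega$.

\begin{lemma}\label{translate}
Every finitary relation on $\Omega$ which is definable in $C$ from $R$ and ordinals is defined by an $M$-formula.
\end{lemma}

\begin{proof}
By reflection the relation is definable over some $L_\beta(R)$. Elements of $L_0(R)=R$ are denoted by constants $a\in A$ or by variables. Elements of $L_{\xi+1}(R)$ are denoted by terms
\[\{z\in L_\xi(R)\mid L_\xi(R)\models\psi(z,t_1,\dots,t_k)\},\]
where the $t_i$ are terms for elements of $L_\xi(R)$. A term is a finite object built from ordinals and elements of $A$, so the terms of each level form a set in $M$. The ordinals and $R$ have terms without variables.

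By recursion on $\xi$, and then on $\psi$, translate statements $L_\xi(R)\models\psi(\vec t\,)$ into $M$-formulas. An existential quantifier becomes a disjunction over terms, each with its fresh variables quantified. Atomic statements at level $\xi+1$ are statements about $L_\xi(R)$, by extensionality. Atomic statements at a limit level belong to an earlier level. At level $0$ they are infinite Boolean combinations of formulas $v(m)=a$, because the elements of a member of $\Omega$ are pairs $(m,a)\in A$. The recursion is syntactic and can be done in $M$.
\end{proof}

We next compute truth from stems, as in the analysis of \textsc{Prikry} forcing. For a $u$-scheme $b$ and a set $W$ of $u$-stems put
\[\partial_bW=\{s\mid\{a\mid s^\frown a\in W\}\in U_{b(s)}\}.\]
Call $W$ \emph{coherent} if $\partial_bW=W$. Complements of coherent sets are coherent. If $W\subseteq\partial_bW$, let $W_0=W$ and $W_{\alpha+1}=\partial_bW_\alpha$, and take unions at limits. This sequence increases to the least coherent superset $\cl_b(W)$ of $W$. For $\varphi$ with free variables in $u$ define a coherent set $Z(\varphi,b)$ by recursion on the rank of $\varphi$:
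\begin{align*}
Z(v(m)=a,b)&=\cl_b\{s\mid |s|>m,\ s(m)(v)=a\},\\
Z(\neg\varphi,b)&=\{s\mid s\notin Z(\varphi,b)\},\\
Z(\textstyle\bigvee_i\varphi_i,b)&=\cl_b\textstyle\bigcup_iZ(\varphi_i,b),\\
Z(\exists v\,\varphi,b)&=\cl_b\{s^u\mid s\in Z(\varphi,e)\text{ for some $u'$-scheme $e$ extending $b$, }v\in u'\}.
\end{align*}
In the last clause we first rename bound variables so that $v\notin u$. Each set $W$ to which $\cl_b$ is applied satisfies $W\subseteq\partial_bW$. In the last clause this holds because $U_{e(s)}$ projects to $U_{b(s^u)}$.

\begin{lemma}\label{invariance}
Let $b\equiv b'$, and let $U_{b(s)}=U_{b'(s)}$ whenever $|s|\geqslant n$. Then $Z(\varphi,b)$ and $Z(\varphi,b')$ contain the same stems of length $\geqslant n$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, for all $b,b',n$ at once. At lengths $\geqslant n$, the set $\cl_b(W)$ depends only on $W$ and the ultrafilters at those lengths. So only the case $\exists v\,\varphi$ needs an argument. By symmetry it suffices to show that $s^u\in Z(\exists v\,\varphi,b')$ whenever $e$ extends $b$, $s\in Z(\varphi,e)$ and $|s|\geqslant n$.

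Take $e'$ from Lemma \ref{forth}. For all sufficiently long $s\in Z(\varphi,e)$ the induction hypothesis gives $s\in Z(\varphi,e')$, and the claim holds. Proceed downwards on the length. If $s\in Z(\varphi,e)$ and $|s|\geqslant n$, then $s^\frown a\in Z(\varphi,e)$ for $U_{e(s)}$-almost all $a$. Projecting to $u$ and using $U_{b(s^u)}=U_{b'(s^u)}$, we get
\[s^u\in\partial_{b'}Z(\exists v\,\varphi,b')=Z(\exists v\,\varphi,b').\qedhere\]
\end{proof}

View an assignment $x\in\Omega^u$ as an $\omega$-sequence from $A^u$. It \emph{follows} the $M$-scheme $b$ \emph{from} $n$ if $b\in\ran(j_{n\omega})$, $x\res n\in A_n$, and
\[x(m)\in A_{m+1}\quad\text{and}\quad j_{m\omega}(x(m))=b(x\res m)\qquad\text{for all }m\geqslant n.\]
It then follows $b$ from every larger number. If $b\in\ran(j_{n\omega})$, each stem in $A_n$ of length $n$ has a unique continuation following $b$ from $n$. For if $x\res m\in A_m$, then $b(x\res m)$ is in $\ran(j_{m\omega})$, and its preimage is in $j_{0m}(B)=A_{m+1}$.

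\begin{lemma}\label{follow}
For each $y\in\Omega$ there are $w\in\Omega$ and a scheme $b\in V$ such that $(y,w)$ follows $j_{0\omega}(b)$ from some $n$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{code} to a finite modification of $y$. For a stem $s$ of length $n>0$ whose last entry has $w$-component $a$, put $b(s)=(g_n(a)(0),g_n(a))$. This works because $j_{n\omega}$ fixes $w(n-1)$.
\end{proof}

\begin{lemma}\label{truth}
Let $x$ follow the $M$-scheme $b$ from $n$, and let $\varphi\in\ran(j_{n\omega})$ be an $M$-formula. Then $\varphi(x)$ holds iff $x\res n\in Z(\varphi,b)^M$.
\end{lemma}

\begin{proof}
All operations on sets of stems are computed in $M$.

(1) If $m\geqslant n$ and $W\in\ran(j_{m\omega})$, then $x\res m\in\partial_bW$ iff $x\res(m+1)\in W$.

\emph{Proof}. Write $\{a\mid(x\res m)^\frown a\in W\}=j_{m\omega}(Y)$. By elementarity this set is in the ultrafilter of $b(x\res m)$ iff $Y$ is in the ultrafilter of $x(m)$ in $M_m$, that is, iff $x(m)\in j_{m,m+1}(Y)$. As $j_{m+1,\omega}$ fixes $x(m)$, this means $x(m)\in j_{m\omega}(Y)$. \emph{qed}(1)

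So for coherent $W\in\ran(j_{n\omega})$ the truth of $x\res m\in W$ is independent of $m\geqslant n$.

(2) If $W\in\ran(j_{n\omega})$ and $W\subseteq\partial_bW$, then $x\res n\in\cl_b(W)$ iff $x\res m\in W$ for some $m\geqslant n$.

\emph{Proof}. The implication from right to left follows from coherence. Conversely, let $\alpha$ be least such that $x\res m\in W_\alpha$ for some $m\geqslant n$, and fix such an $m$. Then $\alpha$ is not a limit. It is definable from $x\res m$, $W$ and $b$, hence lies in $\ran(j_{m\omega})$. If $\alpha=\beta+1$, then (1) gives $x\res(m+1)\in W_\beta$. So $\alpha=0$. \emph{qed}(2)

Now argue by induction on the rank of $\varphi$. The atomic case follows from (2), and negation is immediate.

If a disjunct $\varphi_i$ holds of $x$, take $m\geqslant n$ with $\varphi_i\in\ran(j_{m\omega})$ and use the induction hypothesis and (2). Conversely, if $x\res m\in Z(\varphi_i,b)$ for some disjunct and some $m\geqslant n$, then by elementarity there is such a disjunct in $\ran(j_{m\omega})$. It holds of $x$.

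Suppose that $\varphi(x,y)$ holds. By Lemma \ref{follow} some $(x,y,w)$ follows an extension $e$ of $b$ from some $m\geqslant n$. The induction hypothesis and (2) give $x\res n\in Z(\exists v\,\varphi,b)$. Conversely, assume the latter. By (2) there are $m\geqslant n$, an extension $e$ of $b$ and $s\in Z(\varphi,e)$ with $s^u=x\res m$. By elementarity choose $e$ and $s$ in $\ran(j_{m\omega})$. The continuation of $s$ which follows $e$ from $m$ satisfies $\varphi$. By uniqueness its restriction to $u$ is $x$.
\end{proof}

Lemmas \ref{translate} and \ref{truth}, together with Lemma \ref{invariance} applied in $M$, yield

\begin{lemma}\label{indisc}
Let $b\equiv b'$ be schemes in $V$, and let $x$ follow $j_{0\omega}(b)$ from some point on. Suppose that $C\models\psi(x)$, where $\psi$ has $R$ and ordinals as parameters. Then for all large $m$, the continuation $x'$ of $x\res m$ which follows $j_{0\omega}(b')$ from $m$ satisfies $C\models\psi(x')$.
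\end{lemma}

\section{Labelling and collapsing}

We shall move two labellings apart without changing their types. This needs a version of the classical free pair argument for set mappings which handles finitely many sizes at once.

\begin{lemma}[$\ZFC$]\label{free}
Let $n<\omega$, let $\tau_0$ be an infinite cardinal, and let $\tau_{i+1}=\tau_i^{++}$. Let $\mathcal Z$ be a set of tuples $z=(Y^z_i,S^z_i)_{i\leqslant n}$ with $|Y^z_i|,|S^z_i|\leqslant\tau_i$, coloured with at most $\tau_0$ colours. Then there are sets $W_i$ of size $\leqslant\tau_{i+1}$, $i\leqslant n$, with the following property. If $z\in\mathcal Z$ and $S^z_i\cap W_i=\emptyset$ for all $i\leqslant n$, then there are $z^0,z^1\in\mathcal Z$ of the colour of $z$ such that
\[S^{z^0}_i\cap Y^{z^1}_i=\emptyset=S^{z^1}_i\cap Y^{z^0}_i\qquad\text{for all }i\leqslant n.\]
\end{lemma}

\begin{proof}
Call a colour \emph{blocked} if there are sets $W'_i$ of size $\leqslant\tau_{i+1}$ such that each $z$ of that colour has $S^z_i\cap W'_i\neq\emptyset$ for some $i$. Choose witnesses for each blocked colour and let $W_i$ be the union of the $i$-th witnesses.

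The colour of a tuple $z$ as in the statement is not blocked. So we can recursively choose tuples $z_\xi$ of that colour, for $\xi\in\prod_{i\leqslant n}\tau_{i+1}$, such that
\[S^{z_\xi}_i\cap S^{z_\zeta}_i=\emptyset\quad\text{whenever $\xi\neq\zeta$ agree at all coordinates $>i$.}\]
Indeed, for given $\xi$ and $i$ there are only $\tau_{i+1}$ such $\zeta$.

Choose two indices $\xi^0,\xi^1$ coordinate by coordinate, from $n$ downwards. Suppose that their coordinates above $i$ are fixed. For $\epsilon<2$ and $\alpha<\tau_{i+1}$ let $Y^\epsilon_\alpha$ and $S^\epsilon_\alpha$ be the unions of the sets $Y^{z_\xi}_i$ and $S^{z_\xi}_i$, respectively, over all $\xi$ which agree with $\xi^\epsilon$ above $i$ and have $\xi(i)=\alpha$. Then $|Y^\epsilon_\alpha|\leqslant\tau_i$, and for fixed $\epsilon$ the sets $S^\epsilon_\alpha$ are pairwise disjoint. So there is $\beta<\tau_i^{++}$ such that $S^1_\beta$ misses $\bigcup_{\alpha<\tau_i^+}Y^0_\alpha$. Then there is $\alpha<\tau_i^+$ such that $S^0_\alpha$ misses $Y^1_\beta$. Put $\xi^0(i)=\alpha$ and $\xi^1(i)=\beta$. In the end $z^\epsilon=z_{\xi^\epsilon}$ are as required.
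\end{proof}

In $V$ put
\[\tau_{n,i}=\kappa_0^{+(n+3+2i)},\qquad\eta_n=\tau_{n,n+1},\qquad D_n=\Col(\eta_n^+,{<}\kappa_1)^{M_1}.\]
By the closure of $B$, the \textsc{Levy} collapse $D_n\subseteq B$ is ${\leqslant}\eta_n$-closed in $V$. The full products
\[Q=\prod_{n<\omega}j_{0n}(D_n),\qquad X=\prod_{n<\omega}j_{0n}(\eta_n)\]
belong to $C$. The $n$-th factor of $Q$ is $\Col(\kappa_n^{+(3n+6)},{<}\kappa_{n+1})$ as computed in $M$.

\begin{definition}
Work in $C$. A \emph{frame} is an array $Y=(Y_{n,i}\mid i\leqslant n<\omega)$ with $Y_{n,i}\subseteq j_{0n}(\eta_n)$ and $|Y_{n,i}|\leqslant j_{0n}(\tau_{n,i})$. It \emph{captures} $x\in X$ if
\[\exists i_0\ \forall i\geqslant i_0\ \exists n_0\geqslant i\ \forall n\geqslant n_0:\ x(n)\in Y_{n,i}.\]
A subset of $X$ is \emph{thin} if one frame captures all its elements. The forcing $P$ consists of all functions from thin sets to $\lambda$, ordered by reverse inclusion.
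\end{definition}

\begin{lemma}\label{closed}
In $C$, the forcing $P$ is ${\leqslant}\kappa$-closed and adds a surjection from $X$ onto $\lambda$.
\end{lemma}

\begin{proof}
Given $\kappa$ thin sets, choose frames $Y^\xi$ for them by $\DC_\kappa$. The frame $Y_{n,i}=\bigcup_{\xi<\kappa_n}Y^\xi_{n,i}$ shows that their union is thin. This gives the closure. Singletons are thin. The set $X$ is not thin, since one can take $x(n)\notin\bigcup_{i\leqslant n}Y_{n,i}$ for all $n$. So by density the generic function is total and onto.
\end{proof}

\begin{lemma}\label{main}
Let $H\times G$ be $C$-generic for $Q\times P$. Then every set of ordinals in $C[H][G]$ belongs to $C[H]$.
\end{lemma}

\begin{proof}
Let $\dot E\in C$ be a name for a set of ordinals and let $p\in P$. We find $(c^*,p^*)\leqslant(1,p)$ forcing that $\dot E$ lies in the extension by $Q$. This suffices, since in $C$ the forcing $Q$ is isomorphic, coordinatewise, to its restriction below any condition.

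By Lemma \ref{code} take $g_n\in B$ such that $(\dot E,p,P,Q)$ is definable in $C$ from $R$, an ordinal and $\gamma=(j_{0n}(g_n)\mid n<\omega)$. Work in $V$ and fix $n$. Let $\mathcal Z_n\subseteq B$ be the set of tuples $z=(Y^z_i,S^z_i)_{i\leqslant n}$ of subsets of $\eta_n$ with $|Y^z_i|,|S^z_i|\leqslant\tau_{n,i}$. It has size $\eta_n$.

(1) There is $d_n\in D_n$ such that for all $z\in\mathcal Z_n$, $d\leqslant d_n$ in $D_n$ and $a\in B$ there are $d'\geqslant d_n$ in $D_n$ and $a'\in B$ with
\[\tp_n(g_n,z,d',a')=\tp_n(g_n,z,d,a).\]

\emph{Proof}. Enumerate the $\eta_n$ many pairs $(z,t)$ with $z\in\mathcal Z_n$ and $t$ an $n$-type, and build a descending sequence in $D_n$. At the step for $(z,t)$ pass, if possible, to a condition $d'$ such that $\tp_n(g_n,z,d',a')=t$ for some $a'$. Let $d_n$ be a lower bound. If some $d\leqslant d_n$ realizes $t$ in this way, then the step for $(z,t)$ was possible. \emph{qed}(1)

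Give $z\in\mathcal Z_n$ the colour
\[\{\tp_n(g_n,z,d,a)\mid d\in D_n,\ d\geqslant d_n,\ a\in B\}.\]
There are at most $\kappa_0^{+n+3}=\tau_{n,0}$ colours. Let $W_{n,i}\subseteq\eta_n$, $i\leqslant n$, be given by Lemma \ref{free}. The set
\[X^*=\{x\in X\mid\text{for some $i$, }x(n)\in j_{0n}(W_{n,i})\text{ for all large }n\}\]
is in $C$. It is thin, by the frame with entries $\bigcup_{k<i}j_{0n}(W_{n,k})$. Let $p^*$ extend $p$ by the value $0$ on $X^*\setminus\dom(p)$, and let $c^*(n)=j_{0n}(d_n)$.

(2) There are no $c\leqslant c^*$, $q_0,q_1\leqslant p^*$ and $\alpha$ such that $(c,q_0)\Vdash\check\alpha\in\dot E$ and $(c,q_1)\Vdash\check\alpha\notin\dot E$.

\emph{Proof}. Suppose there were. Take a frame for $\dom(q_0)\cup\dom(q_1)$. By Lemma \ref{dc} and (I3), its $(n,i)$-th entry is $j_{0n}(f)(a)$ for some $f:A_0\to[\eta_n]^{\leqslant\tau_{n,i}}$ and $a\in A_n$. So the entry is contained in $j_{0n}(Y_{n,i})$, where $Y_{n,i}=\bigcup\ran(f)$ has size $\leqslant\tau_{n,i}$. Put
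\[z_n=(Y_{n,i},\,Y_{n,i}\setminus W_{n,i})_{i\leqslant n}\in\mathcal Z_n,\qquad\zeta(n)=j_{0n}(z_n).\]
Let $\psi_0(\gamma,\zeta,c)$ say in $C$ that $c\in Q$ and that there is $q\leqslant p$ such that
\begin{enumerate}[a)]
\item $(c,q)\Vdash\check\alpha\in\dot E$;
\item the frame $(Y_i^{\zeta(n)}\mid i\leqslant n<\omega)$ captures every $x\in\dom(q)$;
\item if $x\in\dom(q)\setminus\dom(p)$ and $q(x)\neq0$, then for all large $i$ there are infinitely many $n$ with $x(n)\in S_i^{\zeta(n)}$.
\end{enumerate}
Define $\psi_1$ in the same way with $\check\alpha\notin\dot E$. The only further parameters of these statements are $R$ and ordinals. The condition $q_\epsilon$ witnesses $\psi_\epsilon(\gamma,\zeta,c)$. For c), note that such an $x$ is outside $X^*$ because $q_\epsilon\leqslant p^*$.

By Lemma \ref{follow} take $w$ and a scheme $e\in V$ such that $(c,w)$ follows $j_{0\omega}(e)$ from some point on. We may assume that the first component of $e(s)$ is always a condition $\leqslant d_{|s|}$ in $D_{|s|}$. Indeed, since $c\leqslant c^*$, correcting $e$ at the other stems does not affect the values of $j_{0\omega}(e)$ at long initial segments of $(c,w)$. Then $(\gamma,\zeta,c,w)$ follows $j_{0\omega}(b)$ from some point on, where for $|s|=n$
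\[b(s)=(g_n,z_n)^\frown e(\bar s)\]
and $\bar s$ is the restriction of $s$ to the last two variables.

Lemma \ref{free} provides $z^0_n,z^1_n\in\mathcal Z_n$ of the colour of $z_n$ such that
\[S_i^{z^\epsilon_n}\cap Y_i^{z^{1-\epsilon}_n}=\emptyset\qquad\text{for }i\leqslant n,\ \epsilon<2.\tag{$*$}\]
By (1), $\tp_n(b(s))$ is an element of this colour whenever $|s|=n$. So we can choose
\[b^\epsilon(s)=(g_n,z^\epsilon_n,d^\epsilon_s,a^\epsilon_s)\quad\text{with }d^\epsilon_s\geqslant d_n\text{ and }\tp_n(b^\epsilon(s))=\tp_n(b(s)).\]
Then $b^0\equiv b\equiv b^1$. Apply Lemma \ref{indisc} to both schemes with one large $m$. This gives $\zeta^\epsilon$ and $c^\epsilon$ such that $\psi_\epsilon(\gamma,\zeta^\epsilon,c^\epsilon)$ holds, $c^\epsilon\res m=c\res m$, and for $n\geqslant m$
\[\zeta^\epsilon(n)=j_{0n}(z^\epsilon_n),\qquad c^\epsilon(n)\geqslant j_{0n}(d_n)\geqslant c(n).\]
The component $\gamma$ is unchanged, since $b^\epsilon(s)$ begins with $g_n$. In particular $c\leqslant c^0,c^1$.

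Let $q^\epsilon$ witness $\psi_\epsilon(\gamma,\zeta^\epsilon,c^\epsilon)$, and consider $x\in\dom(q^0)\cap\dom(q^1)$. If $x\in\dom(p)$, the two values agree. Otherwise suppose that $q^\epsilon(x)\neq0$. By c) for $q^\epsilon$ and b) for $q^{1-\epsilon}$, there are $i$ and $n\geqslant\max(i,m)$ with
\[x(n)\in S_i^{\zeta^\epsilon(n)}\cap Y_i^{\zeta^{1-\epsilon}(n)},\]
contrary to $(*)$. So both values are $0$. Hence $q^0\cup q^1\in P$, and $(c,q^0\cup q^1)$ forces both $\check\alpha\in\dot E$ and $\check\alpha\notin\dot E$. \emph{qed}(2)

If $(c^*,p^*)\in H\times G$, then by (2) the value of $\dot E$ is
\[\{\alpha\mid\exists c\in H\ \exists q\leqslant p^*:(c,q)\Vdash\check\alpha\in\dot E\}\in C[H].\qedhere\]
\end{proof}

\section{Wrapping up}

Let $G\times H\times K$ be $V$-generic for $P\times Q\times\Col(\omega,{<}\kappa_0)$, and set $N=C[G][H][K]$. This is a model of $\ZF$.

\begin{lemma}
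In $N$, $\kappa=\aleph_\omega$, $\GCH$ holds below $\aleph_\omega$, and $\DC_{\aleph_\omega}$ holds.
\end{lemma}

\begin{proof}
We use two standard facts about forcing over models of $\ZF+\DC_\eta$. A ${\leqslant}\eta$-closed forcing adds no $\eta$-sequences of ground model sets and preserves $\DC_\eta$: choose a descending sequence of conditions together with names for the successive terms. A wellordered forcing of size $\leqslant\eta$ also preserves $\DC_\eta$: names for the successive terms can be mixed along maximal antichains.

By Lemmas \ref{dc} and \ref{closed}, $C[G]$ satisfies $\DC_\kappa$ and has no new $\kappa$-sequences from $C$. Fix $n$ and split $Q$ into the factors $Q_{<n}$ and $Q_{\geqslant n}$. The latter is ${\leqslant}\kappa_n$-closed in $C[G]$. So $C[G][H_{\geqslant n}]$ satisfies $\DC_{\kappa_n}$ and has the same subsets of $\kappa_n$ as $M$. The remaining forcing $\Col(\omega,{<}\kappa_0)\times Q_{<n}$ lies in $A$ and has size $\kappa_n$ there. Hence $N\models\DC_{\kappa_n}$, and $N$ has the same subsets of $\kappa_n$ as $M[K][H_{<n}]$.

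The latter model extends $M\models\GCH$ by finitely many \textsc{Levy} collapses, and in $M$ there are only finitely many cardinals between consecutive collapsing intervals. So it satisfies $\GCH$ below $\kappa_n$, and $\kappa_n=\aleph_r$ for some finite $r>n$. Both statements pass to $N$. Since $n$ was arbitrary the lemma follows, with $\DC_\kappa$ obtained as in Lemma \ref{dc}.
\end{proof}

\begin{lemma}
Let $\chi=(|R|^+)^V$. Every $V$-cardinal $\geqslant\chi$ is a cardinal in $N$, and $N$ contains a surjection from $[\aleph_\omega]^\omega$ onto $\lambda$.
\end{lemma}

\begin{proof}
A set of ordinals in $N$ has a $\Col(\omega,{<}\kappa_0)$-name which is coded by a set of ordinals in $C[H][G]$. By Lemma \ref{main} the set lies in $C[H][K]\subseteq V[H][K]$. This is an extension of $V$ by a forcing of size $<\chi$, so it collapses no cardinal $\geqslant\chi$. By Lemma \ref{closed}, $\bigcup G$ maps $X$ onto $\lambda$. The set $X\subseteq\kappa^\omega$ injects into $[\kappa]^\omega$ by coding graphs with a pairing function.
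\end{proof}

This proves Theorem \ref{pcf}. For $\lambda=(\chi^{+\alpha})^V$ we have $\lambda\geqslant\aleph_\alpha^N$, and $\alpha=\kappa$ gives $\lambda>\aleph_{\omega_4}^N$.

\section{Discussion and Remarks}\label{remarks}

The conditions of Theorem \ref{easton} hold for $F=\theta^N$ in every cardinal preserving extension $N\models\ZF+\DC_{<\mu}$ of $V$. For $\mu=\aleph_1$ this is shown in \cite{FK2}, and the argument is general. Condition a) is provable in $\ZF$. Let $\eta<\mu$ be an infinite cardinal and $\kappa\geqslant\sigma$. Then $\eta\leqslant\kappa$, so $\Pow(\kappa)^\eta$ is in bijection with $\Pow(\kappa)$. We can choose surjections onto any $\eta$ many nonzero ordinals below $\theta(\kappa)$ and combine them, which gives b). A surjection onto $\alpha$ induces one onto $\alpha^\eta$. If $\cof^V(\alpha)=\eta$, that set has a subset of size $\alpha^+$ from $V$, which gives c).

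Under countable choice, $\GCH$ below $\aleph_\omega$ yields an injection from $\Pow(\aleph_\omega)$ into $[\aleph_\omega]^\omega$. By \cite{AK}, $\GCH$ below $\aleph_\omega$ together with a surjection from $[\aleph_\omega]^\omega$ onto $\aleph_{\omega+2}$ implies that there is an inner model with a measurable cardinal. So the cofinality assumption on $\kappa_*$ cannot be dropped from Theorem \ref{easton}, and Theorem \ref{pcf} needs some large cardinal hypothesis. We do not claim that ours is optimal, and we leave the exact consistency strength open. Unlike the model of Theorem \ref{easton}, the model of Theorem \ref{pcf} is not constructed as an extension of $V$.

Theorem \ref{pcf} has no analogue at $\aleph_{\omega_1}$. Under $\DC_{\aleph_1}$, $\GCH$ below $\aleph_{\omega_1}$ implies that there are exactly $\aleph_{\omega_1}$ bounded subsets of $\aleph_{\omega_1}$. As pointed out in \cite{GK}, it then follows from \cite[Theorem 4.6]{Sh497} that $\Pow(\aleph_{\omega_1})$ is wellorderable. \textsc{Silver}'s theorem \cite{Si}, applied in $L[Z]$ for a set of ordinals $Z$ coding an enumeration of $\Pow(\aleph_{\omega_1})$, gives $\theta(\aleph_{\omega_1})=\aleph_{\omega_1+2}$.

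At $\aleph_\omega$, \textsc{Shelah}'s bound returns once families of size $\aleph_{\omega_4}$ have choice functions. A surjection from $\Pow(\aleph_\omega)$ onto $\aleph_{\omega_4}$ would then have a right inverse. If $Z$ codes this inverse and the bijections witnessing $\GCH$ below $\aleph_\omega$, then $L[Z]$ would be a model of $\ZFC$ violating the bound.

\end{document}
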